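\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}

\title[Ergodic averages as rough paths]{Ergodic averages as rough paths and $p$-variation estimates for paraproducts of Markov operators}
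\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove variation norm estimates for paraproducts and higher iterated integrals of the ergodic averages of an arbitrary $L^1$--$L^\infty$ contraction.
They hold in the sharp range of variation exponents, include the endpoint $L^1\times L^1\to L^{1/2,\infty}$, and have universal constants.
It follows that the Hopf--Dunford--Schwartz ergodic theorem and Stein's convergence theorem for symmetric semigroups hold in rough path topology.
No assumption is made on the geometry of the underlying space.
\end{abstract}
\maketitle

\section{Statement of main results}

\subsection{Background}
Let $\Pi=(\Pi_{t,t'})_{t\le t'}$ be a function of two times that range over an interval in $\R$ or $\Z$. For $0<r<\infty$, put
\[
V^r\Pi:=\sup_{L,\ t_0<\dots<t_L}\Bigl(\sum_{l=1}^{L}\abs{\Pi_{t_{l-1},t_l}}^r\Bigr)^{1/r}.
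\]
For a path or a sequence $u$, the symbol $V^ru$ refers to $\Pi_{t,t'}=u_{t'}-u_t$.
We study the iterated integrals of continuous paths,
\begin{equation}\label{eq:iterated}
\Pi(u^1,\dots,u^m)_{t,t'}:=\int_{t<t_1<\dots<t_m<t'}\dif u^1_{t_1}\dotsm\dif u^m_{t_m},
\end{equation}
and their analogue for two sequences,
\begin{equation}\label{eq:sum}
\Pi(F,G)_{a,b}:=\sum_{a<j<k\le b}dF_j\,dG_k,\qquad dF_j:=F_j-F_{j-1}.
\end{equation}
The bilinear expressions are called \emph{paraproducts} in harmonic analysis and \emph{areas} in rough path theory.
For $2<p<3$, the homogeneous $p$-rough path norm of a path or sequence $u=(u^1,\dots,u^d)$ is
\begin{equation}\label{eq:N}
\calN_pu:=\sum_iV^pu^i+\sum_{i,j}\bigl(V^{p/2}\Pi(u^i,u^j)\bigr)^{1/2}.
\end{equation}
By Lyons' theory \cite{Lyo98}, this quantity controls differential equations driven by $u$, which the first sum alone does not.

Martingales have finite rough path norm. Let $M$ be a discrete time martingale and $p>2$. L\'epingle's inequality \cite{Lep76} states that
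\begin{equation}\label{eq:Lepingle}
\norm{V^pM}_s\lesssim\norm{\sup_k\abs{M_k}}_s,\qquad 1<s<\infty.
\end{equation}
Bounds for the area were obtained in \cite{FV08,CF19,KZ19}. We use the version of Friz and Zorin-Kranich \cite[Theorem 1.1]{FZ23}: for every adapted sequence $H$,
\begin{equation}\label{eq:FZ}
\norm{V^{p/2}\Pi(H,M)}_s\lesssim\norm{V^pH}_{s_1}\norm{\sup_k\abs{M_k}}_{s_2},
\qquad \tfrac1s=\tfrac1{s_1}+\tfrac1{s_2},\quad 1<s_1,s_2<\infty.
\end{equation}

Many applications of \eqref{eq:Lepingle} concern objects that are not martingales.
By Rota's dilation theorem \cite{Rot62}, the orbit of a symmetric Markov semigroup is a conditional expectation of a reverse martingale.
Every convex martingale inequality therefore holds for all such semigroups. This principle, which goes back to Stein \cite{Ste70}, is a basic source of dimension-free estimates in harmonic analysis.

The principle does not apply to \eqref{eq:FZ}, because conditional expectations are not multiplicative.
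Calder\'on's transference meets the same obstruction once a measure preserving transformation is replaced by a Markov operator.
The purpose of this article is to overcome this obstruction.

\subsection{Ergodic averages}
Let $(E,\mu)$ be a $\sigma$-finite standard Borel measure space.
A \emph{Dunford--Schwartz operator} is a linear contraction $T$ on $L^1(\mu)$ such that $\norm{Tf}_\infty\le\norm f_\infty$ for $f\in L^1\cap L^\infty$. It need not be positive or self-adjoint.
A \emph{Dunford--Schwartz semigroup} $(P_t)_{t\ge0}$ consists of such operators and is strongly continuous on $L^1$.
The respective ergodic averages are
\begin{equation}\label{eq:A}
A_tf:=\frac1t\int_0^tT^{\lfloor\tau\rfloor}f\dif\tau
\qquad\text{and}\qquad
A_tf:=\frac1t\int_0^tP_\tau f\dif\tau,\qquad 0<t<\infty.
\end{equation}
For a.e.\ $x\in E$, the path $Af(x)=(A_tf(x))_{t>0}$ is locally absolutely continuous.
In the first case, it is the polygon with vertices $n^{-1}\sum_{i<n}T^if(x)$, $n\ge1$.

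\begin{theorem}\label{thm:main}
Let $m\ge1$, $r>2/m$, $1\le q_1,\dots,q_m<\infty$, and $1/q=\sum_i1/q_i$.
For every Dunford--Schwartz operator or semigroup,
\begin{equation}\label{eq:weak}
\norm[\big]{V^r\Pi(Af_1,\dots,Af_m)}_{L^{q,\infty}}\lesssim\prod_{i=1}^m\norm{f_i}_{q_i}.
\end{equation}
If $q_i>1$ for all $i$, then
\begin{equation}\label{eq:strong}
\norm[\big]{V^r\Pi(Af_1,\dots,Af_m)}_{L^q}\lesssim\prod_{i=1}^m\norm{f_i}_{q_i}.
\end{equation}
The constants depend only on $m,r,q_1,\dots,q_m$.
\end{theorem}

The main case is $m=2$. Together with the linear case, it shows that the ergodic averages of finitely many integrable functions form, at almost every point, a $p$-rough path on all of $(0,\infty)$ for every $p\in(2,3)$.
The range of $r$ is sharp. Indeed, $\Pi(u,\dots,u)_{t,t'}=(u_{t'}-u_t)^m/m!$, and the linear estimate is known to fail for $r=2$, see e.g.\ \cite{JW04}.

\subsection{Semigroups}
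The second result treats other summation methods and, in the symmetric case, the orbit itself.

\begin{theorem}\label{thm:semigroup}
Let $P_t=e^{-tL}$ be a Dunford--Schwartz semigroup.
\begin{enumerate}
\item\label{it:sub} Both assertions of Theorem~\ref{thm:main} hold with $A_t$ replaced by the resolvents $(\Id+tL)^{-1}$, or by the Poisson semigroup $e^{-t\sqrt L}$.
\item\label{it:sym} Suppose that each $P_t$ is self-adjoint on $L^2$. Then, for $r>2/m$, $1<q_i<\infty$, and $1/q=\sum_i1/q_i$,
\begin{equation}\label{eq:heat}
\norm[\big]{V^r\Pi(Pf_1,\dots,Pf_m)}_{L^q}\lesssim\prod_{i=1}^m\norm{f_i}_{q_i}.
\end{equation}
\end{enumerate}
The constants depend only on $m,r,q_1,\dots,q_m$.
\end{theorem}

Thus a single constant in \eqref{eq:heat} serves for the heat and Ornstein--Uhlenbeck semigroups in all dimensions, for all Riemannian manifolds, and for all reversible Markov chains in continuous time.

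\subsubsection{Relation to previous works}
The linear theory, $m=1$, is well developed.
Variational estimates for Birkhoff averages are due to Bourgain \cite{Bou89} and to Jones, Kaufman, Rosenblatt, and Wierdl \cite{JKRW98}, who also obtained the weak type $(1,1)$ bound.
For Markov operators and semigroups on $L^q$ with $q>1$, see \cite{JR01,LMX12,MSZ20}, and see \cite{LMWW26} for recent results on $L^2$.

For $m\ge2$, the closest result is that of Do, Muscalu, and Thiele \cite{DMT12}, who proved variational estimates for paraproducts of smooth convolution averages on the real line.
Their argument uses the Euclidean structure.
Paraproducts associated with semigroups have been estimated, without variation norms, on doubling spaces under off-diagonal or heat kernel bounds \cite{Ber12,Fre13,BCF16}, and under a hypothesis on the spectrum of products \cite{Wro18}.
Such assumptions describe how the semigroup acts on a product of two functions, and nothing of this kind is available here.
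We are not aware of an earlier variational estimate for paraproducts of a general Markov operator or semigroup, even for $q_1=q_2=2$.
The ergodic--martingale paraproducts of \cite{KS20}, which pair a transformation with a filtration, are a different object.

\subsubsection{Projection of an It\^o area}
We explain the main idea.
Suppose that $F=\E_0M$ and $G=\E_0N$, where $M,N$ are reverse martingales of a Markov chain and $\E_0$ is the conditional expectation given its starting point.
With $\Cov_0$ denoting the conditional covariance, we have
\begin{equation}\label{eq:idea}
\Pi(F,G)_{a,b}=\E_0\Pi(M,N)_{a,b}-\sum_{a<j<k\le b}\Cov_0(dM_j,dN_k).
\end{equation}
The first term is controlled by \eqref{eq:FZ}.
We show that, for a chain built from lacunary resolvents, the double series of covariances converges \emph{absolutely}, so that the second term has finite $1$-variation.
No mixing assumption is needed for this.

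The argument only gives estimates with $q\ge1$, since $\E_0$ is unbounded on $L^q$ for $q<1$.
However, it also works for semimartingales, and in particular for truncated resolvents.
This takes the place of the Calder\'on--Zygmund decomposition on $E$ and gives the full range of exponents.

The splitting into long and short variations in Section~\ref{sec:path} follows \cite{Bou89,JKRW98,DMT12}.
The chain in Section~\ref{sec:transfer} is Rota's, and the use of truncation to prove weak type bounds is classical for martingales.

\subsection{Differential equations}
Theorems~\ref{thm:main} and~\ref{thm:semigroup} imply a nonlinear pointwise ergodic theorem.

\begin{corollary}\label{cor:ODE}
Let $u^i=Af_i$ with $f_i\in L^{q_i}$, $1\le q_i<\infty$, for $i=1,\dots,d$.
Alternatively, let $u^i=Pf_i$ for a self-adjoint Dunford--Schwartz semigroup and $1<q_i<\infty$.
Then the following holds for a.e.\ $x\in E$.
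If $\sigma_1,\dots,\sigma_d$ are vector fields on $\R^n$, all of class $C^2_b$ or all linear, then every solution of
\[
\dif y_t=\sum_{i=1}^d\sigma_i(y_t)\dif u^i_t(x),\qquad 0<t<\infty,
\]
converges as $t\to0$ and as $t\to\infty$.
\end{corollary}

For instance, if $f$ is an integrable matrix-valued function and $T$ acts on its entries, then the ordered products
\[
e^{A_2f-A_1f}\,e^{A_3f-A_2f}\dotsm e^{A_{n}f-A_{n-1}f}
\]
converge almost everywhere.
For scalar $f$, this is the Dunford--Schwartz ergodic theorem.
For matrices it requires more, because the series of exponents need not converge absolutely.

\subsection{Notation and conventions}
Functions are real-valued unless stated otherwise.
Constants implicit in $\lesssim$ depend only on the exponents and on the number of functions involved, unless a subscript indicates otherwise.
We abbreviate $\ell^2F=\ell^2_kF_k:=(\sum_k\abs{F_k}^2)^{1/2}$ and $SF:=\ell^2_k\,dF_k$.
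A subscript, as in $V^r_I$, restricts the times to $I$.
Throughout, $2<p<3$.

All paths are continuous and have locally finite $3/2$-variation, so that \eqref{eq:iterated} is a Young integral.
Their \emph{short variation} is
\begin{equation}\label{eq:W}
Wu:=\ell^2_k\,\omega_k(u),\qquad \omega_k(u):=V^{3/2}_{[2^{k-1},2^k]}u.
\end{equation}

A \emph{Markov operator} is an operator given by a Markov kernel that leaves $\mu$ invariant. Its adjoint is again a Markov operator.
We use martingale inequalities on measure spaces that are $\sigma$-finite on the smallest $\sigma$-algebra of the filtration.
They follow from the probabilistic versions, with the same constants, by restricting to sets of finite measure in that $\sigma$-algebra and normalizing.

\section{Pathwise estimates}\label{sec:path}

In this section, we show that the rough path norm is stable under errors that are square summable over dyadic scales. All statements are deterministic.

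\begin{lemma}\label{lem:l2}
For any finite sequences $e,F$, we have $V^pe+Se\lesssim\ell^2e$ and
\[
V^{p/2}\Pi(e,F)+V^{p/2}\Pi(F,e)\lesssim\ell^2e\cdot(SF+V^pF).
\]
\end{lemma}
\begin{proof}
The first claim holds because $p>2$. For the second, write
\begin{align*}
\Pi(e,F)_{a,b}&=\sum_{a<k\le b}e_{k-1}\,dF_k-e_a(F_b-F_a),\\
\Pi(F,e)_{a,b}&=e_b(F_b-F_a)-\sum_{a<k\le b}e_k\,dF_k.
\end{align*}
The sums have $1$-variation at most $\ell^2e\cdot SF$.
By H\"older's inequality, the boundary terms have $p/2$-variation at most $\ell^2e\cdot V^pF$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $u$ be an $\R^d$-valued path on $[2^{k_0},2^{k_1}]$, let $(F_k)_{k_0\le k\le k_1}$ be an $\R^d$-valued sequence, and put $D:=Wu+\ell^2_k(u_{2^k}-F_k)$. Then
\[
\calN_pu\lesssim\calN_pF+D,\qquad \calN_pF\lesssim\calN_pu+D.
\]
\end{lemma}
\begin{proof}
Let $U_k:=u_{2^k}$ and $e:=U-F$. We have $SU+SF\lesssim D$ and
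\[
\Pi(U^i,U^j)-\Pi(F^i,F^j)=\Pi(e^i,U^j)+\Pi(F^i,e^j).
\]
By Lemma~\ref{lem:l2}, the quantities $\calN_pU+D$ and $\calN_pF+D$ are comparable. We may therefore assume $F=U$.

Call an interval \emph{short} if it lies in some $[2^{k-1},2^k]$, and abbreviate $\Pi:=\Pi(u^i,u^j)$.
Young's inequality gives $\abs{\Pi_{t,t'}}\lesssim(V^{3/2}_{[t,t']}u)^2$.
Hence, for any family of non-overlapping short intervals $[t,t']$,
\begin{equation}\label{eq:short}
\sum\abs{u_{t'}-u_t}^2+\sum\abs{\Pi_{t,t'}}\lesssim(Wu)^2.
\end{equation}
By Chen's relation,
\begin{equation}\label{eq:long}
\Pi_{2^a,2^b}=\Pi(U^i,U^j)_{a,b}+\sum_{a<k\le b}\Pi_{2^{k-1},2^k}.
\end{equation}
These two facts imply $\calN_pU\lesssim\calN_pu+Wu$.

For the converse, split each interval of a given partition into at most two short intervals and at most one interval of the form $[2^a,2^b]$.
Then \eqref{eq:short} gives $V^pu\lesssim V^pU+Wu$.
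The value of $\Pi$ on the original interval is the sum of its values on the pieces and of at most three products of increments over the pieces.
Using \eqref{eq:short}, \eqref{eq:long}, and H\"older's inequality, we obtain
\[
V^{p/2}\Pi\lesssim V^{p/2}\Pi(U^i,U^j)+(Wu)^2+(V^pu)^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:mixture}
Let $\nu$ be a signed measure on $(0,\infty)$ with total mass $1$ and $\int(1+\abs{\log\lambda})\dif\abs\nu(\lambda)<\infty$.
Let $u$ be a path on $(0,\infty)$ with $Wu<\infty$, and put $v_t:=\int u_{\lambda t}\dif\nu(\lambda)$. Then
\[
\calN_pv\lesssim_\nu\calN_pu+Wu,\qquad \calN_pu\lesssim_\nu\calN_pv+Wu.
\]
\end{corollary}
\begin{proof}
For every $\lambda>0$, we have
\[
W(u_{\lambda\cdot})\le2Wu,\qquad \ell^2_k(u_{\lambda2^k}-u_{2^k})\le(1+\abs{\log_2\lambda})Wu.
\]
Thus $v$ is well defined and continuous, and $Wv+\ell^2_k(v_{2^k}-u_{2^k})\lesssim_\nu Wu$ by Minkowski's inequality.
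Apply Lemma~\ref{lem:compare} to $u$ and to $v$, both times with $F_k=u_{2^k}$, and let $k_0\to-\infty$, $k_1\to\infty$.
\end{proof}

\section{Short variation of ergodic averages}\label{sec:short}

This section contains the linear estimates that allow us to replace ergodic averages by lacunary resolvents.
Here and in Section~\ref{sec:transfer}, $T$ is a Markov operator.
We recall Hopf's maximal inequality \cite{Kre85}:
\begin{equation}\label{eq:Hopf}
\mu\{\sup_tA_t\abs f>1\}\le\norm f_1,\qquad
\norm{\sup_tA_t\abs f}_s\lesssim\norm f_s,\quad 1<s\le\infty.
\end{equation}

\begin{proposition}\label{prop:short}
We have $\norm{W(Af)}_{L^{1,\infty}}\lesssim\norm f_1$, and $\norm{W(Af)}_s\lesssim\norm f_s$ for $2\le s<\infty$.
\end{proposition}

Put $a_j:=A_{2^j}f$ for $j\ge0$. We first record a version of the well-known logarithmic bound for shifted square functions.

\begin{lemma}\label{lem:shift}
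For every integer $i\ge0$ and $1<s<\infty$,
\[
\norm[\big]{\ell^2_j\,T^{i2^{j+1}}(a_j-a_{j+1})}_s\lesssim\log(2+i)\norm f_s.
\]
\end{lemma}
\begin{proof}
The $j$-th term equals $\sum_{z\ge0}\kappa_j(z)T^zf$, where $\kappa_j$ is the function $2^{-j-1}(\one_{[0,2^j)}-\one_{[2^j,2^{j+1})})$ on $\Z$, translated by $i2^{j+1}$.
Let $\kappa=\sum_j\pm\kappa_j$ be a finite sum with arbitrary signs.
Since $\abs{\widehat{\kappa_j}(\xi)}\lesssim\min(2^j\abs\xi,(2^j\abs\xi)^{-1})$ for $\abs\xi\le\pi$, we have $\abs{\widehat\kappa}\lesssim1$.
Moreover,
\[
\sum_{\abs z>2\abs y}\abs{\kappa_j(z-y)-\kappa_j(z)}\lesssim\min(1,2^{-j}\abs y),
\]
and the left-hand side vanishes if $(i+1)2^{j+1}\le\abs y$.
Summing over $j$, we see that $\kappa$ satisfies H\"ormander's condition with constant $O(\log(2+i))$.
By the Calder\'on--Zygmund theorem, convolution with $\kappa$ has norm $O(\log(2+i))$ on $\ell^s(\Z)$.
By the transference principle for positive contractions \cite{CW77}, this norm bounds that of $\sum_z\kappa(z)T^z$ on $L^s(\mu)$.
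The claim follows from Khintchine's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Write $\omega_k:=\omega_k(Af)$, which vanishes for $k\le0$.
For $h\in L^1[0,1)$, let $Jh(\tau):=\int_0^\tau h-\tau\int_0^1h$.
Suppose that $h=\sum_Ih_I$, where the intervals $I$ are disjoint and each $h_I$ is supported in $I$ and has mean zero.
Then $Jh$ vanishes outside the interiors of these intervals and has total variation $\norm{h_I}_1$ on $I$. Consequently,
\begin{equation}\label{eq:atoms}
V^{3/2}Jh\lesssim\Bigl(\sum_I\norm{h_I}_1^{3/2}\Bigr)^{2/3}.
\end{equation}
If $(y_m)_{0\le m\le k}$ is a dyadic martingale on $[0,1)$, then \eqref{eq:atoms} and H\"older's inequality give $V^{3/2}J(dy_m)\lesssim2^{-m/3}\norm{dy_m}_{L^2[0,1)}$. Hence
\begin{equation}\label{eq:Haar}
(V^{3/2}Jy_k)^2\lesssim\sum_{m=1}^k2^{-m/3}\norm{dy_m}_{L^2[0,1)}^2.
\end{equation}

Fix $x\in E$ and $k\ge1$. From now on, $(y_m)$ is the dyadic martingale with terminal value $y_k(\tau)=T^{\lfloor2^k\tau\rfloor}f(x)$. Explicitly,
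\begin{equation}\label{eq:y}
y_m=T^{i2^{k-m}}a_{k-m}(x)\quad\text{on }[i2^{-m},(i+1)2^{-m}).
\end{equation}
Since $A_{2^k\tau}f(x)=a_k(x)+\tau^{-1}Jy_k(\tau)$ and $Jy_k(0)=0$, we have
\begin{equation}\label{eq:omega}
\omega_k(x)\lesssim V^{3/2}Jy_k.
\end{equation}

\emph{Strong type.}
On the $i$-th dyadic interval of length $2^{1-m}$, we have $\abs{dy_m}=\abs{T^{i2^{j+1}}(a_j-a_{j+1})(x)}$ with $j=k-m$.
Sum \eqref{eq:Haar} over $k$, and use the triangle inequality in $L^{s/2}$ and Lemma~\ref{lem:shift}. This gives
\begin{align*}
\norm{W(Af)}_s^2
&\lesssim\sum_{m\ge1}2^{-m/3}\max_{0\le i<2^{m-1}}\norm[\big]{\ell^2_j\,T^{i2^{j+1}}(a_j-a_{j+1})}_s^2\\
&\lesssim\sum_{m\ge1}2^{-m/3}m^2\norm f_s^2.
\end{align*}

\emph{Weak type.}
We may assume $f\ge0$. Let $E':=\{\sup_ka_k\le1\}$.
By \eqref{eq:Hopf} and homogeneity, it suffices to show
\begin{equation}\label{eq:goal}
\int_{E'}W(Af)^2\dif\mu\lesssim\norm f_1.
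\end{equation}
Let $x\in E'$. Let $\theta$ be the first $m\le k$ with $y_m>2$, with $\theta=\infty$ if there is none, and put $z_m:=y_{m\wedge\theta}$.
Since $0\le y_m\le2y_{m-1}$ and $y_0\le1$, we have $0\le z_m\le4$.
Moreover, $y_k=z_k+\sum_Ih_I$, where $I$ runs through the stopping intervals, and $h_I$ is supported in $I$, has mean zero, and satisfies $\norm{h_I}_1\le8\abs I$.
On $\{\theta=m\}$, we have $z_m-z_0>1$. Therefore,
\[
\Bigl(\sum_I\abs I^{3/2}\Bigr)^{4/3}\le\sum_I\abs I^{3/2}
=\sum_{m=1}^k2^{-m/2}\abs{\{\theta=m\}}
\le\sum_{m=1}^k2^{-m/2}\norm{z_m-z_0}_{L^2[0,1)}^2.
\]
Combining this with \eqref{eq:omega}, \eqref{eq:atoms}, and \eqref{eq:Haar} for the martingale $z$, we obtain
\begin{equation}\label{eq:omega-z}
\omega_k(x)^2\lesssim\sum_{m=1}^k2^{-m/3}\norm{z_m-z_0}_{L^2[0,1)}^2.
\end{equation}

Let $\Phi(y):=y^2$ for $0\le y\le4$ and $\Phi(y):=8y-16$ for $y>4$. This function is convex, so
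\[
\norm{z_m-z_0}_{L^2[0,1)}^2=\int_0^1\Phi(z_m)-\Phi(y_0)\le\int_0^1\Phi(y_m)-\Phi(a_k(x)).
\]
The right-hand side is non-negative for every $x\in E$.
By \eqref{eq:y} and Jensen's inequality for $T$, its integral over $E$ is at most $H_{k-m}-H_k$, where
\[
H_j:=\int_E\Phi(a_j)\dif\mu\in[0,8\norm f_1].
\]
Telescoping gives $\sum_{k\ge m}(H_{k-m}-H_k)\le8m\norm f_1$.
Together with \eqref{eq:omega-z}, this proves \eqref{eq:goal}.
\end{proof}

Now let $t_k:=2^k-1$ and consider the resolvents
\begin{equation}\label{eq:R}
R_k:=\bigl(\Id+t_k(\Id-T)\bigr)^{-1}=2^{-k}\sum_{i\ge0}(1-2^{-k})^iT^i,\qquad k\ge0.
\end{equation}
They are Markov operators, and $R_0=\Id$. We write $Rf:=(R_kf)_k$.

\begin{lemma}\label{lem:Abel}
Almost everywhere, $\sup_k\abs{R_kf}\le\sup_tA_t\abs f$ and
\[
\ell^2_k(R_kf-A_{2^k}f)+S(Rf)\lesssim W(Af).
\]
\end{lemma}
\begin{proof}
Summation by parts gives $R_k=\sum_{i\ge1}\nu_k(i)A_i$, where $\nu_k(i)=4^{-k}i(1-2^{-k})^{i-1}$ is a probability distribution with mean at most $2^{k+1}$.
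This implies the first claim.
We also have $\nu_k\{i>2^{l-1}\}\le2^{2+k-l}$ and $\nu_k\{i<2^l\}\le4^{l-k}$.
Using the former bound for $l>k$ and the latter for $l\le k$, we get
\[
\abs{R_kf-A_{2^k}f}\lesssim\sum_l2^{-\abs{l-k}}\omega_l(Af).
\]
Take the $\ell^2$ norm in $k$ and note that $\abs{a_k-a_{k-1}}\le\omega_k(Af)$.
\end{proof}

\section{Transference from martingales}\label{sec:transfer}

The main result of this section is Theorem~\ref{thm:transfer}, which carries \eqref{eq:FZ} over to sequences of functions on $E$.
We fix $n\ge1$ and index all sequences by $0\le k\le n$. No constant depends on $n$.

\subsection{The resolvent chain}
For $k\le l$, let $K_{k,l}:=(\Id+t_k(\Id-T))R_l$. Then $K_{k,k}=\Id$, and
\[
K_{k,l}=\frac{t_k}{t_l}\Id+\Bigl(1-\frac{t_k}{t_l}\Bigr)R_l,\qquad k<l.
\]
Thus the $K_{k,l}$ are commuting Markov operators, and
\begin{equation}\label{eq:forget}
K_{0,l}=R_l,\qquad K_{k,l}K_{j,k}=K_{j,l},\qquad \norm{K_{k,l}-R_l}_{L^2\to L^2}\le2^{1+k-l}.
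\end{equation}

Let $(X_0,\dots,X_n)$ be the coordinate process on $\Omega=E^{n+1}$.
We give $\Omega$ the measure under which $X_n$ has distribution $\mu$ and, conditionally on $X_k,\dots,X_n$, the variable $X_{k-1}$ has distribution $K_{k-1,k}(X_k,\cdot)$.
Every $X_k$ then has distribution $\mu$. We denote integration over $\Omega$ by $\E$.
With $\calF_k:=\sigma(X_0,\dots,X_k)$ and $\calG_k:=\sigma(X_k,\dots,X_n)$, the Markov property gives, for $k\le l$,
\begin{equation}\label{eq:Markov}
\E(h(X_k)\mid\calG_l)=K_{k,l}h(X_l),\qquad
\E(h(X_l)\mid\calF_k)=K_{k,l}^*h(X_k).
\end{equation}
For a random variable $\xi$, let $\E_0\xi$ be the function on $E$ such that $\E(\xi\mid X_0)=(\E_0\xi)(X_0)$, and put
\[
\Cov_0(\eta,\xi):=\E_0(\eta\xi)-\E_0\eta\,\E_0\xi.
\]

\subsection{Conditional covariances}

\begin{lemma}\label{lem:cov}
Let $2\le s_1,s_2<\infty$ and $1/s=1/s_1+1/s_2$.
For $1\le j,k\le n$, let $\eta_j$ be $\calF_j$-measurable and $\xi_k$ be $\calG_{k-1}$-measurable. Then
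\[
\norm[\Big]{\sum_{j<k}\abs{\Cov_0(\eta_j,\xi_k)}}_{L^s(E)}\lesssim\norm{\ell^2\eta}_{L^{s_1}(\Omega)}\norm{\ell^2\xi}_{L^{s_2}(\Omega)}.
\]
\end{lemma}
\begin{proof}
Consider first a single pair $\eta\in L^2(\calF_j)$, $\xi\in L^2(\calG_l)$ with $j\le l$.
By the Markov property, $\E(\xi\mid\calF_l)=h(X_l)$ for some $h$ with $\norm h_2\le\norm\xi_2$.
By \eqref{eq:Markov},
\[
\Cov_0(\eta,\xi)=\E_0(\eta\zeta),\qquad
\zeta:=\E(\xi\mid\calF_j)-\E(\xi\mid\calF_0)=K_{j,l}^*h(X_j)-R_l^*h(X_0).
\]
Orthogonality and \eqref{eq:forget} give
\[
\norm\zeta_2^2=\norm{K_{j,l}^*h}_2^2-\norm{R_l^*h}_2^2
\le2\norm h_2\norm{(K_{j,l}^*-R_l^*)h}_2\le2^{2+j-l}\norm\xi_2^2.
\]
Consequently,
\begin{equation}\label{eq:decay}
\norm{\Cov_0(\eta,\xi)}_1\le2\cdot2^{(j-l)/2}\norm\eta_2\norm\xi_2.
\end{equation}

For $m\ge1$, define a bilinear map on arbitrary sequences of random variables by
\[
B_m(\eta,\xi):=\Bigl(\Cov_0\bigl(\E(\eta_j\mid\calF_j),\E(\xi_{j+m}\mid\calG_{j+m-1})\bigr)\Bigr)_{1\le j\le n-m}.
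\]
By Stein's inequality \cite[Chapter IV]{Ste70}, taking termwise conditional expectations along a monotone sequence of $\sigma$-algebras is a bounded operation on $L^{s_i}(\ell^2)$.
Furthermore, any two sequences satisfy
\[
\sum_j\abs{\Cov_0(\eta_j,\xi_{j+m})}\le\E_0(\ell^2\eta\cdot\ell^2\xi)+\E_0(\ell^2\eta)\,\E_0(\ell^2\xi).
\]
Since $s\ge1$, it follows that $B_m\colon L^{s_1}(\ell^2)\times L^{s_2}(\ell^2)\to L^s(\ell^1)$ is bounded uniformly in $m$, for all $s_1,s_2\in[2,\infty)$.
For $s_1=s_2=2$, its norm is $O(2^{-m/2})$ by \eqref{eq:decay}.

Given $s_1,s_2$, choose $\vartheta\in(0,1)$ so small that $1/s_i=\vartheta/2+(1-\vartheta)/\tilde s_i$ with $\tilde s_i\in[2,\infty)$.
Bilinear complex interpolation bounds the norm of $B_m$ by $O(2^{-\vartheta m/2})$.
Summation over $m$ finishes the proof.
\end{proof}

\subsection{The paraproduct estimate}
To a sequence $F=(F_k)$ of functions on $E$, we associate its lift to $\Omega$, the projection of the lift, and the drift:
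\[
\hat F_k:=F_k(X_k),\qquad \bar F_k:=\E_0\hat F_k=R_k^*F_k,\qquad b_k:=K_{k-1,k}F_{k-1}-F_k\quad(k\ge1).
\]
Define
\begin{equation}\label{eq:H}
\norm F_{\calH^s}:=\norm[\big]{\max_k\abs{\hat F_k}}_s+\norm[\Big]{\sum_{k=1}^n\abs{b_k(X_k)}}_s+\norm[\big]{\ell^2(F-\bar F)}_s.
\end{equation}
The first two terms form a semimartingale norm. Indeed, by \eqref{eq:Markov},
\begin{equation}\label{eq:Doob}
\hat F_k=M_k+B_k,\qquad B_k:=\sum_{l>k}b_l(X_l),
\end{equation}
where $M$ is a reverse martingale with respect to $(\calG_k)$.
Hence \eqref{eq:Lepingle} and Burkholder's square function inequality give, for $2\le s<\infty$,
\begin{equation}\label{eq:lift}
\norm{V^p\hat F}_s+\norm{S\hat F}_s\lesssim\norm[\big]{\max_k\abs{\hat F_k}}_s+\norm[\Big]{\sum_k\abs{b_k(X_k)}}_s.
\end{equation}

\begin{theorem}\label{thm:transfer}
Let $2\le s_1,s_2<\infty$ and $1/s=1/s_1+1/s_2$. Then
\begin{align}
\norm{V^pF}_{s_1}+\norm{SF}_{s_1}&\lesssim\norm F_{\calH^{s_1}},\label{eq:T1}\\
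\norm{V^{p/2}\Pi(F,G)}_s&\lesssim\norm F_{\calH^{s_1}}\norm G_{\calH^{s_2}}.\label{eq:T2}
\end{align}
\end{theorem}
\begin{proof}
Since $V^p$ and $S$ are seminorms, we have $V^p\bar F\le\E_0V^p\hat F$ and $S\bar F\le\E_0S\hat F$.
By \eqref{eq:lift},
\begin{equation}\label{eq:bar}
\norm{V^p\bar F}_{s_1}+\norm{S\bar F}_{s_1}\lesssim\norm F_{\calH^{s_1}}.
\end{equation}
Applying the first claim of Lemma~\ref{lem:l2} to $F-\bar F$, we obtain \eqref{eq:T1}.

Next, we estimate the paraproduct of the lifts. We have
\[
\Pi(\hat F,\hat G)_{a,b}=\sum_{a<j\le b}(\hat G_j-\hat G_b)(\hat F_{j-1}-\hat F_j).
\]
After reversal of time, this is an It\^o sum with the adapted integrand $\hat G$ and the integrator $\hat F$.
Decompose the integrator as in \eqref{eq:Doob}.
The contribution of $M$ is estimated by \eqref{eq:FZ}, and the contribution of $B$ has $1$-variation at most $V^p\hat G\cdot V^1B$.
Using \eqref{eq:lift} for $G$, we conclude that
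\begin{equation}\label{eq:upstairs}
\norm{V^{p/2}\Pi(\hat F,\hat G)}_s\lesssim\norm F_{\calH^{s_1}}\norm G_{\calH^{s_2}}.
\end{equation}

By the definition of the covariance,
\[
\Pi(\bar F,\bar G)_{a,b}=\E_0\Pi(\hat F,\hat G)_{a,b}-\sum_{a<j<k\le b}\Cov_0(d\hat F_j,d\hat G_k).
\]
Non-overlapping intervals $[a,b]$ involve disjoint sets of pairs $(j,k)$, and $V^{p/2}$ is a seminorm. Therefore,
\[
V^{p/2}\Pi(\bar F,\bar G)\le\E_0V^{p/2}\Pi(\hat F,\hat G)+\sum_{j<k}\abs{\Cov_0(d\hat F_j,d\hat G_k)}.
\]
The variable $d\hat F_j$ is $\calF_j$-measurable, and $d\hat G_k$ is $\calG_{k-1}$-measurable.
Since $s\ge1$, the $L^s$ norm of the right-hand side is $\lesssim\norm F_{\calH^{s_1}}\norm G_{\calH^{s_2}}$ by \eqref{eq:upstairs}, Lemma~\ref{lem:cov}, and \eqref{eq:lift}.

Finally,
\[
\Pi(F,G)=\Pi(\bar F,\bar G)+\Pi(F-\bar F,G)+\Pi(\bar F,G-\bar G).
\]
The last two terms are bounded by Lemma~\ref{lem:l2} and H\"older's inequality, together with \eqref{eq:T1} for $G$ and \eqref{eq:bar}.
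\end{proof}

\subsection{Resolvents and truncated resolvents}
We will apply Theorem~\ref{thm:transfer} to two kinds of sequences.

\begin{lemma}\label{lem:truncated}
Let $0\le f\in L^1$ and $F_k:=\min(R_kf,1)$. Then $\norm F_{\calH^2}^2\lesssim\norm f_1$.
\end{lemma}
\begin{proof}
The sequence $R_kf(X_k)=\E(f(X_0)\mid\calG_k)$ is a reverse martingale. By Doob's weak type inequality,
\[
\E\max_k\hat F_k^2\le\int_0^12\lambda\cdot\lambda^{-1}\norm f_1\dif\lambda=2\norm f_1.
\]
By Jensen's inequality, $b_k\le0$. Hence $D_k:=\sum_{j=1}^k\abs{b_j(X_j)}$ satisfies
\[
\E(D_k\mid\calG_k)=\hat F_k-\E(\hat F_0\mid\calG_k)\le\hat F_k\le1,
\]
and so
\[
\E D_n^2\le2\sum_k\E\bigl(\abs{b_k(X_k)}D_k\bigr)\le2\E D_n\le2\E\hat F_n\le2\norm f_1.
\]
This bounds the first two terms in \eqref{eq:H}. By \eqref{eq:lift}, it also shows that $\norm{S\hat F}_2^2\lesssim\norm f_1$.

For the third term, let $h_l:=F_l-K_{l,l+1}^*F_{l+1}$ for $l<n$, and $h_n:=F_n$.
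Since $h_l(X_l)=-\E(d\hat F_{l+1}\mid\calF_l)$ for $l<n$, we have
\[
\sum_l\norm{h_l}_2^2\le\norm{S\hat F}_2^2+\norm{F_n}_2^2\lesssim\norm f_1.
\]
Telescoping gives $F_k=\sum_{l\ge k}K_{k,l}^*h_l$, and hence $\bar F_k=\sum_{l\ge k}R_l^*h_l$.
By \eqref{eq:forget},
\[
\norm{F_k-\bar F_k}_2\le\sum_{l\ge k}2^{1+k-l}\norm{h_l}_2.
\]
Taking the $\ell^2$ norm in $k$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:linear}
For $2\le s<\infty$, we have $\norm{Rf}_{\calH^s}\lesssim\norm f_s$.
\end{lemma}
\begin{proof}
Let $F:=Rf$. The drift vanishes, and the first term in \eqref{eq:H} is bounded by Doob's inequality.
Put $\Delta_l:=F_l-F_{l+1}$ for $l<n$ and $\Delta_n:=F_n$, and set $\Delta_l:=0$ for $l>n$. Then
\[
F-\bar F=\sum_{m\ge0}\Gamma_mf,\qquad \Gamma_mf:=\bigl((\Id-R_k^*)\Delta_{k+m}\bigr)_k.
\]

By Proposition~\ref{prop:short} and Lemma~\ref{lem:Abel}, we have $\norm{\ell^2\Delta}_s\lesssim\norm f_s$.
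Moreover, for any functions $h_k$ and $w\ge0$,
\[
\int\sum_k(R_k^*h_k)^2\,w\dif\mu\le\int\sum_kR_k^*(h_k^2)\,w\dif\mu\le\int\sum_kh_k^2\cdot\sup_kR_kw\dif\mu.
\]
By duality and \eqref{eq:Hopf}, this implies $\norm{\ell^2_kR_k^*h_k}_s\lesssim\norm{\ell^2h}_s$.
Hence $\Gamma_m\colon L^s\to L^s(\ell^2)$ is bounded uniformly in $m$, for every $s\in[2,\infty)$.

For $s=2$, there is decay in $m$. Since $R_k$ is a contraction,
\begin{equation}\label{eq:contraction}
\norm{(\Id-R_k^*)h}_2^2\le2\norm h_2^2-2\langle R_k^*h,h\rangle\le2\norm h_2\norm{(\Id-R_k)h}_2.
\end{equation}
For $l>k$, the resolvent identity gives
\[
(\Id-R_k)F_l=\frac{t_k}{t_l-t_k}(F_k-F_l),\qquad \frac{t_k}{t_l-t_k}\le2^{1+k-l}.
\]
Therefore, for $m\ge1$,
\[
\norm[\big]{\ell^2_k(\Id-R_k)\Delta_{k+m}}_2\lesssim m2^{-m}\norm{\ell^2\Delta}_2.
\]
By \eqref{eq:contraction} and the Cauchy--Schwarz inequality, $\norm{\ell^2\Gamma_mf}_2^2\lesssim m2^{-m}\norm f_2^2$.
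Interpolating with the uniform bound on $L^{2s}$, we find that the norms of $\Gamma_m\colon L^s\to L^s(\ell^2)$ decay geometrically. We can now sum over $m$.
\end{proof}

\section{Estimates for ergodic averages and semigroups}\label{sec:proofs}

\subsection{A distributional inequality}
All results of the introduction follow from one estimate for the rough path norm. For $s\ge2$, let
\[
\Psi_s(y):=\min(\abs y,\abs y^s).
\]

\begin{theorem}\label{thm:distribution}
Let $2\le s<\infty$ and $f=(f_1,\dots,f_d)$ with $f_i\in L^1+L^s$.
For every Dunford--Schwartz operator or semigroup,
\begin{equation}\label{eq:distribution}
\mu\bigl\{\calN_p(Af)+W(Af)>1\bigr\}\lesssim\sum_{i=1}^d\int\Psi_s(f_i)\dif\mu.
\end{equation}
\end{theorem}
\begin{proof}
Denote the right-hand side of \eqref{eq:distribution} by $\Lambda$.

\emph{Step 1: Markov operators.}
Write $f_i=f_i^0+f_i^+-f_i^-$, where $f_i^0:=f_i\one_{\abs{f_i}\le1}$ and $f_i^\pm:=\abs{f_i}\one_{\pm f_i>1}$.
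Then $\norm{f_i^0}_s^s\le\Lambda$ and $\norm{f_i^\pm}_1\le\Lambda$.
Fix $c>0$. Proposition~\ref{prop:short} gives
\[
\mu\{W(Af)>c\}\lesssim_c\Lambda.
\]
By Lemmas~\ref{lem:compare} and~\ref{lem:Abel}, the rough path norm of $Af$ on $[1,2^n]$ is bounded by a multiple of $\calN_p(Rf)+W(Af)$, where $Rf=(R_kf)_{0\le k\le n}$.
The path $Af$ is constant on $(0,1]$. It therefore suffices to show, uniformly in $n$, that
\begin{equation}\label{eq:resolvent-goal}
\mu\{\calN_p(Rf)>c\}\lesssim_c\Lambda.
\end{equation}

By \eqref{eq:Hopf} and Lemma~\ref{lem:Abel}, outside a set of measure $O(\Lambda)$ we have
\[
Rf_i=Rf_i^0+\min(Rf_i^+,1)-\min(Rf_i^-,1),\qquad i=1,\dots,d.
\]
Let $F,G$ be any two of the $3d$ sequences on the right-hand side, possibly equal.
By Lemmas~\ref{lem:truncated} and~\ref{lem:linear}, there are $s_1,s_2\in\{2,s\}$ such that $\norm F_{\calH^{s_1}}\lesssim\Lambda^{1/s_1}$ and $\norm G_{\calH^{s_2}}\lesssim\Lambda^{1/s_2}$.
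Let $1/s_3=1/s_1+1/s_2$. Theorem~\ref{thm:transfer} gives
\[
\norm{V^pF}_{s_1}^{s_1}\lesssim\Lambda,\qquad \norm{V^{p/2}\Pi(F,G)}_{s_3}^{s_3}\lesssim\Lambda.
\]
Now \eqref{eq:resolvent-goal} follows from bilinearity and Chebyshev's inequality.

\emph{Step 2: Dunford--Schwartz operators.}
The linear modulus $\abs T$ is a positive Dunford--Schwartz operator \cite[\S4.1]{Kre85}, and $T^\pm:=(\abs T\pm T)/2$ are positive.
We extend positive operators to non-negative functions by monotone convergence, and put $\alpha:=1-\abs T1\ge0$ and $\beta:=1-\abs T^*1\ge0$.
On three copies of $E$ with the measure $\mu\oplus\mu\oplus2\mu$, define
\[
\tilde T\begin{pmatrix}g_1\\ g_2\\ g_3\end{pmatrix}:=
\begin{pmatrix}
T^+g_1+T^-g_2+\alpha g_3\\
T^-g_1+T^+g_2+\alpha g_3\\
\tfrac12\beta(g_1+g_2)+\abs T^*g_3
\end{pmatrix}.
\]
This operator is positive and preserves constants and integrals. Since the space is standard Borel, it is a Markov operator.
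It maps $(g,-g,0)$ to $(Tg,-Tg,0)$.
Step~1, applied to $\tilde T$ and the functions $(f_i,-f_i,0)$, gives the claim for $T$.

\emph{Step 3: semigroups.}
Let $\epsilon=2^{-j}$ and $A^\epsilon_tf:=t^{-1}\int_0^tP_{\epsilon\lfloor\tau/\epsilon\rfloor}f\dif\tau$.
These are the ergodic averages of the operator $P_\epsilon$, up to a dyadic dilation of time that preserves $\calN_p$ and $W$.
By Step~2, they satisfy \eqref{eq:distribution}.

The semigroup is strongly continuous on $L^1$ and on $L^s$.
Hence, along a subsequence and for a.e.\ $x$, the functions $\tau\mapsto P_{\epsilon\lfloor\tau/\epsilon\rfloor}f(x)$ converge to $\tau\mapsto P_\tau f(x)$ in $L^1_{\mathrm{loc}}[0,\infty)$.
For such $x$, the paths $A^\epsilon f(x)$ converge to $Af(x)$ in total variation on compact subintervals of $(0,\infty)$.
Their increments and areas then converge as well, so that
\[
\calN_p(Af)+W(Af)\le\liminf_{\epsilon}\bigl(\calN_p(A^\epsilon f)+W(A^\epsilon f)\bigr).
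\]
The claim follows from Fatou's lemma.
\end{proof}

\subsection{Multilinear estimates}
Lyons' extension theorem \cite[Theorem 2.2.1]{Lyo98} bounds all iterated integrals in terms of the first two. For a path $u=(u^1,\dots,u^m)$, it gives
\begin{equation}\label{eq:extension}
V^{p/m}\Pi(u^1,\dots,u^m)\lesssim(\calN_pu)^m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $p\in(2,3)$ with $p\le rm$, and $s>\max(2,q_1,\dots,q_m)$. Normalize $\norm{f_i}_{q_i}=1$.
For $\lambda>0$, apply \eqref{eq:extension} and Theorem~\ref{thm:distribution} to the functions $C\lambda^{-q/q_i}f_i$, where $C$ is a large constant.
Since $\sum_iq/q_i=1$, multilinearity gives
\begin{equation}\label{eq:level}
\mu\bigl\{V^r\Pi(Af_1,\dots,Af_m)>\lambda\bigr\}\lesssim\sum_{i=1}^m\int\Psi_s(\lambda^{-q/q_i}f_i)\dif\mu.
\end{equation}
We have $\Psi_s(y)\le\abs y^{q_i}$, so the right-hand side is at most $m\lambda^{-q}$. This is \eqref{eq:weak}.

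If $1<q_i<s$, then a change of variables shows that
\[
\int_0^\infty\Psi_s(\lambda^{-q/q_i}y)\,q\lambda^{q-1}\dif\lambda
=q_i\abs y^{q_i}\int_0^\infty\Psi_s(z)z^{-q_i-1}\dif z\lesssim\abs y^{q_i}.
\]
Integrating \eqref{eq:level} against $q\lambda^{q-1}\dif\lambda$, we obtain \eqref{eq:strong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semigroup}]
For part~\eqref{it:sub}, note that $(\Id+tL)^{-1}$ and $e^{-\sqrt{tL}}$ have the form $U_t=\int_0^\infty P_{t\tau}\,\eta(\tau)\dif\tau$, with
\[
\eta(\tau)=e^{-\tau}\qquad\text{and}\qquad\eta(\tau)=(4\pi)^{-1/2}\tau^{-3/2}e^{-1/(4\tau)},
\]
respectively. Variation norms do not see the change of parameter $t\mapsto t^2$.
Integration by parts gives $U_t=\int A_{\lambda t}\dif\nu(\lambda)$ with $\dif\nu(\lambda)=-\lambda\eta'(\lambda)\dif\lambda$.
In both cases, $\nu$ satisfies the hypotheses of Corollary~\ref{cor:mixture}. Thus
\[
\calN_p(Uf)\lesssim\calN_p(Af)+W(Af),
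\]
and \eqref{eq:level} holds with $U$ in place of $A$. We conclude as before.

In part~\eqref{it:sym}, the paths $Pf_i(x)$ are smooth on $(0,\infty)$ for a.e.\ $x$.
We use the Littlewood--Paley--Stein inequality
\begin{equation}\label{eq:g}
\norm{\mathfrak gf_i}_{q_i}\lesssim\norm{f_i}_{q_i},\qquad
\mathfrak gh:=\Bigl(\int_0^\infty t\abs{\partial_tP_th}^2\dif t\Bigr)^{1/2},
\end{equation}
whose constant depends only on $q_i\in(1,\infty)$.
It is proved in \cite[Chapter IV]{Ste70} for symmetric Markov semigroups, and follows for general symmetric contraction semigroups from Cowling's functional calculus \cite{Cow83}, see \cite{CDMY96}.
By the Cauchy--Schwarz inequality, $W(Pf_i)\lesssim\mathfrak gf_i$.
Since $A_t=\int_0^1P_{\lambda t}\dif\lambda$, the second estimate in Corollary~\ref{cor:mixture} gives
\[
\calN_p(Pf)\lesssim\calN_p(Af)+\sum_i\mathfrak gf_i.
\]
Hence \eqref{eq:level} holds with $P$ in place of $A$ if we add $\sum_i\mu\{\mathfrak gf_i>c\lambda^{q/q_i}\}$ to its right-hand side, where $c>0$ is a small constant.
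By \eqref{eq:g}, the integral of this sum against $q\lambda^{q-1}\dif\lambda$ is $O(1)$. This proves \eqref{eq:heat}.
\end{proof}

\subsection{Convergence of solutions}
\begin{proof}[Proof of Corollary~\ref{cor:ODE}]
By the cases $m=1,2$ of Theorems~\ref{thm:main} and~\ref{thm:semigroup}, we have $\calN_pu(x)<\infty$ for a.e.\ $x$.
Fix such an $x$, and let
\[
w(t,t'):=\sum_i\bigl(V^p_{[t,t']}u^i\bigr)^p+\sum_{i,j}\bigl(V^{p/2}_{[t,t']}\Pi(u^i,u^j)\bigr)^{p/2}.
\]
This function is bounded and superadditive.
Hence $w(t,t')\le w(1,t')-w(1,t)\to0$ as $t'\ge t\to\infty$, and similarly $w(t,t')\to0$ as $t\le t'\to0$.
For either class of vector fields, the rough path estimates for ordinary differential equations \cite[Chapter 10]{FV10} give
\[
\abs{y_{t'}-y_t}\le C_\sigma(1+\abs{y_t})\,w(t,t')^{1/p}\qquad\text{if }w(t,t')\le1.
\]
By reversal of time, the same holds with $\abs{y_{t'}}$ in place of $\abs{y_t}$ on the right-hand side.
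It follows that $y$ is bounded, and then that it satisfies the Cauchy criterion at $0$ and at $\infty$.
\end{proof}

\end{document}
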